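\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\diam}{\mathrm{diam}\,}
\newcommand{\Del}{\mathrm{Del}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tT}{\widetilde{\Theta}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{On the Worst-Case Size of Chromatic Delaunay Mosaics\\ in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{spread} of a finite set is the ratio of its largest to its smallest distance.
We determine, up to polylogarithmic factors and for all constants $d,k\geq 2$, the maximum number of regions in the overlay of $k$ Voronoi tessellations in $\R^d$ whose point sets have given size and spread.
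For spread $m$ and $k\leq d$, the maximum is $m^{kd-\binom{k}{2}-1}$, and allowing weights raises the exponent by one.
As a consequence, the worst-case size of a chromatic Delaunay mosaic with at least $d$ color classes, each of spread at most $m$, is $m^{\binom{d+1}{2}-1}$, again up to polylogarithmic factors.
For dense sets of $n$ points, the worst case over all colorings is $n^{d/2+O(1)}$.
It is superlinear in every dimension $d\geq 3$, even for arbitrarily small perturbations of the integer lattice.
\end{abstract}

\section{Introduction}
\label{sec:1}

Chromatic Delaunay mosaics serve to measure how several populations of points, such as the cell types in a tissue, are arranged relative to each other.
They are due to Reani and Bobrowski \cite{RB} for two colors and to Biswas, Cultrera di Montesano, Draganov, Edelsbrunner, and Saghafian \cite{BCDES} in general, and they carry the chromatic alpha complexes of \cite{CAC}.
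Their size is governed by the overlay of the Voronoi tessellations of the color classes.
For $d$ classes of $n$ points in $\R^d$, this overlay can have order $n^d$ regions, so one wants to know what is gained when the points are evenly distributed.
The usual measure of evenness is the \emph{spread}: the diameter divided by the minimum distance.
A set of $n$ points in $\R^d$ is \emph{dense} if its spread is $O(n^{1/d})$.

\medskip
Biswas et al.\ prove that a random coloring of a Delone set has linear expected size in every dimension, and that in the plane \emph{every} coloring of a set of spread $m$ has size $O(m^2)$.
They ask whether some notion of density extends the second result to higher dimensions, and the survey \cite{CTDA} records that bounds for well packed points with worst-case colors are missing beyond the plane.
The closest other work is by Erickson \cite{Eri03,Eri05}.
He proves the tight bound $O(m^3)$ for the Delaunay mosaic of one set of spread $m$ in $\R^3$, and he extends it to unions of a constant number of such sets.
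Overlays of weighted tessellations are normal fans of Minkowski sums, whose extremal theory without a bound on the spread is developed in \cite{AS,FW}.

\medskip
We give matching upper and lower bounds in all dimensions.
Throughout, $d\geq 2$ and the number of colors are constants, $m,n\geq 2$, and $\tO$, $\tT$ hide a constant power of $\log m$ in the upper bound.
Set
\begin{equation}
  W_k=\prod_{j=0}^{\min\{k,d\}-1}\min\{n,m^{d-j}\},
  \qquad
  V_k=\min\{n,m^{d-1}\}\prod_{j=1}^{\min\{k,d\}-1}\min\{n,m^{d-j}\}.
  \label{eqn:VW}
\end{equation}
For sets of at most $n$ points and spread at most $m$ each, our results are the following:
\begin{itemize}
  \item the maximum number of regions in the overlay of $k\geq 2$ Voronoi tessellations is $\tT(V_k)$, and it is $\tT(W_k)$ if the points have weights (Theorems~\ref{thm:upper} and~\ref{thm:lower});
  \item for $k\geq\max\{2,d-1\}$ colors, the same expressions give the maximum number of cells, of all dimensions, in the chromatic Delaunay mosaic (Theorem~\ref{thm:mosaic});
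  \item the maximum number of vertices of the Minkowski sum of $k$ polytopes in $\R^{d+1}$ is $\tT(W_k)$ (Theorem~\ref{thm:minkowski}).
\end{itemize}
With at least $d$ colors and no restriction on $n$, the exponent of $m$ for the unweighted mosaic is thus $\binom{d+1}{2}-1$, which is $2,5,9,14$ for $d=2,3,4,5$.
Now suppose that the entire colored set is dense, has $n$ points, and has at least $d$ colors:
\begin{itemize}
  \item the worst-case size of the mosaic is $\Omega(n^{\frac{d-1}{2}+\frac1d})$ and $\tO(n^{\frac{d+1}{2}-\frac1d})$, and with weights it is $\tT(n^{\frac{d+1}{2}})$ (Theorem~\ref{thm:dense});
  \item with $d+1$ colors, the lower bound is attained by sets arbitrarily close to a piece of the integer lattice (Theorem~\ref{thm:lattice}).
\end{itemize}
Density therefore replaces $n^d$ by roughly its square root.
For $d\geq 3$, no notion of density that admits small perturbations of the lattice guarantees linear size, which answers the question of Biswas et al.\ for all such notions.
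In the unweighted case with a dense union, we do not determine the exponent exactly: the two bounds differ by a factor of about $n^{1-2/d}$.

The main new tool is a slicing lemma, which shows that each additional color has one dimension less to vary in than the previous one.
It combines two old ideas: charging an intersection to the smaller object, as in the study of low-density scenes \cite{SOBV}, and the interval tree \cite{Ede}.

\medskip\noindent\textbf{Outline.}
Section~\ref{sec:2} fixes the terminology.
Section~\ref{sec:3} proves the upper bounds for overlays, and Section~\ref{sec:4} gives the constructions.
Section~\ref{sec:5} transfers the results to chromatic Delaunay mosaics and Minkowski sums.
Section~\ref{sec:6} lists what remains to be done.

\section{Background}
\label{sec:2}

It is convenient to work with weighted points from the start, and to treat ordinary Voronoi tessellations as the case of zero weights.

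\subsection{Weighted Voronoi Tessellations}

Let $B\subseteq\R^d$ be finite, with weights $w\colon B\to\R$.
The \emph{power distance} of $x$ from $b\in B$ is $\norm{x-b}^2-w(b)$.
Minimizing it over $B$ is the same as maximizing the \emph{score}, $\ip{b}{x}-h(b)$, in which $h(b)=\frac12(\norm{b}^2-w(b))$ is the \emph{height} of $b$.
We may prescribe the heights instead of the weights.
The \emph{domain}, $\dom(b)$, is the convex polyhedron on which $b$ has maximum score, and its interior is where $b$ is the only point with maximum score.
Without weights, $b\in\dom(b)$.
Adding two inequalities between scores gives
\begin{equation}
  \ip{a-b}{x-y}\geq 0 \qquad\text{for } x\in\dom(a),\ y\in\dom(b).
  \label{eqn:monotone}
\end{equation}
Write $\pi_L$ for the orthogonal projection to a linear subspace $L$.
We will use the following form of the packing bound.
Suppose a set has diameter $D$ and minimum distance at least $\lambda$, and $\norm{v}\leq C\norm{\pi_Lv}$ for every difference $v$ of two of its points, with $C$ a constant.
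Then its cardinality is
\begin{equation}
  O\big((1+D/\lambda)^{\dim L}\big).
  \label{eqn:packing}
\end{equation}
In particular, a set of spread at most $m$ has $O(m^d)$ points.
Note that the spread does not increase when we pass to a subset.

\subsection{Overlays and Chromatic Delaunay Mosaics}

Let $B_1,\ldots,B_k$ be weighted sets, each with its own tessellation.
A \emph{region} of their overlay is a non-empty intersection of the interiors of $k$ domains, one from each tessellation.
We identify it with the tuple $\tau=(b_1,\ldots,b_k)$ of the generating points, and we write $R(B_1,\ldots,B_k)$ for the number of regions.

Given a coloring $\chi\colon A\to\{0,\ldots,s\}$, let $u_0,\ldots,u_s$ be the vertices of the standard simplex in $\R^s$, and lift $a\in A$ to $(u_{\chi(a)},a)\in\R^{s+d}$.
The \emph{chromatic Delaunay mosaic}, $\Del(\chi)$, is the Delaunay mosaic of the lifted set \cite{BCDES}.
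If $A$ has weights, the lifted points inherit them and we take the weighted Delaunay mosaic.
In either case, the cells are the convex hulls of the sets of lifted points that minimize the power distance from some point of $\R^{s+d}$.
The \emph{size} is the number of cells.

\section{Counting Regions}
\label{sec:3}

All upper bounds rest on one observation: points whose domains leave a small common neighborhood in about the same direction lie on a Lipschitz graph across this direction.

\subsection{Long Domains Are Few}

\begin{lemma}[Long Domains]
\label{lem:long}
Let $L$ be a linear subspace, $u\in L$ a unit vector, and $L'=L\cap u^\perp$.
Let $a,b$ be points of a weighted set, and let $x\neq y$ in $\dom(a)$ and $x'\neq y'$ in $\dom(b)$ all lie in one translate of $L$.
Suppose that the unit vectors along $y-x$ and $y'-x'$ are within distance $\frac18$ of $u$, and that
$\norm{x-x'}\leq\frac18\min\{\norm{y-x},\norm{y'-x'}\}$.
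Then $v=a-b$ satisfies $\norm{\pi_Lv}\leq 2\norm{\pi_{L'}v}$.
\end{lemma}
\begin{proof}
We have $y-x'=\norm{y-x}(u+\xi)$, with $\xi\in L$ and $\norm{\xi}\leq\frac14$.
By \eqref{eqn:monotone}, $\ip{v}{y-x'}\geq0$, so $\ip{v}{u}\geq-\frac14\norm{\pi_Lv}$.
Exchanging the roles of $a$ and $b$ gives $\ip{v}{u}\leq\frac14\norm{\pi_Lv}$.
The claim follows from $\norm{\pi_Lv}^2=\ip{v}{u}^2+\norm{\pi_{L'}v}^2$.
\end{proof}

\begin{lemma}[Counting Long Domains]
\label{lem:few}
Let $B$ be a weighted set with minimum distance $\lambda$, let $\varrho>0$, and let $X\subseteq\R^d$ have diameter $O(\varrho)$.
Suppose the domain of each point in $B'\subseteq B$ contains a segment of length at least $\varrho/3$ that starts in $X$.
Then $\#B'=O((1+\diam B'/\lambda)^{d-1})$.
\end{lemma}
\begin{proof}
Cut $X$ into $O(1)$ pieces of diameter at most $\varrho/24$, and fix a finite $\frac18$-net of the unit sphere.
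Classify the points of $B'$ by the piece in which their segment starts and by a net vector close to its direction.
To each class, apply Lemma~\ref{lem:long} with $L=\R^d$, and then \eqref{eqn:packing}.
\end{proof}

\subsection{Every Additional Color Loses a Dimension}

With $k$ colors, we would like to find $k-1$ independent long directions.
Choosing them all at once is difficult, because they may be almost parallel and their lengths may range over arbitrarily many scales.
We therefore find one direction, pass to a hyperplane across it, drop one color, and repeat.
A search tree keeps the number of relevant hyperplanes small, regardless of the scales.

\begin{lemma}[Slicing]
\label{lem:slicing}
Let $B_1,\ldots,B_k$ be weighted sets of at most $n$ points each, let $\Omega$ be an open ball, and let $F$ be an $e$-dimensional plane, parallel to the linear subspace $L$.
The regions that meet $F\cap\Omega$ can be partitioned into groups, each with an \emph{index} $1\leq i\leq k$, such that
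\begin{enumerate}
  \item[(a)] the tuples in a group of index $i$ agree in all entries except possibly the $i$-th;
  \item[(b)] for each $i$ and each choice of these $k-1$ entries, there are $O(\log^{k-1}n)$ groups;
  \item[(c)] for each group of index $i$, there is a subspace $M\subseteq L$ of dimension $\max\{e-k+1,0\}$ such that $\norm{\pi_Lv}\leq2^{k-1}\norm{\pi_Mv}$ for every difference $v$ between the $i$-th entries of two of its tuples.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $k$.
If $k=1$, we take a single group and $M=L$.
The same works if $e=0$, when there is at most one region.
So assume $k\geq2$ and $e\geq1$.

For each region $\tau=(b_1,\ldots,b_k)$ that meets $F\cap\Omega$, fix a point $x(\tau)$ of this intersection, and define
\[
  U_i(\tau)=F\cap\Omega\cap\bigcap\nolimits_{l\neq i}\mathrm{int}\,\dom(b_l),\qquad 1\leq i\leq k.
\]
This set is convex, bounded, and open in $F$.
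It contains $x(\tau)$, and it does not depend on $b_i$.
Once and for all, partition each of these $O(n^{k-1})$ sets into $O(1)$ \emph{pieces}, each of diameter at most $\frac1{24}$ times that of the set.
Also fix a finite $\frac18$-net of the unit sphere in $L$.

\medskip\noindent\emph{The direction.}
Choose $j=j(\tau)$ such that $U_j(\tau)$ has the largest diameter, $D>0$, among the $k$ sets.
Write $x=x(\tau)$, and choose $y=y(\tau)\in U_j(\tau)$ with $\norm{y-x}\geq D/3$.
Let $u=u(\tau)$ be a net vector within distance $\frac18$ of the unit vector along $y-x$.

\medskip\noindent\emph{The slice.}
For a net vector $u$ and a piece $P$, set $t(u,P)=\sup_{z\in P}\ip{z}{u}$.
For each $u$, store these $O(n^{k-1})$ numbers in a balanced binary search tree, which has depth $O(\log n)$.
Consider the interval
\[
  I(\tau)=\{\ip{z}{u} \mid z\in U_j(\tau)\},\qquad u=u(\tau),\ j=j(\tau).
\]
Let $i$ be arbitrary, and let $P$ be the piece of $U_i(\tau)$ that contains $x$.
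Since $\diam P\leq D/24$ and $\ip{y-x}{u}\geq\frac78\cdot\frac D3$, we have
$\ip{x}{u}\leq t(u,P)\leq\ip{y}{u}$.
Hence $t(u,P)\in I(\tau)$.
Let $t(\tau)$ be the node of smallest depth in $I(\tau)$.
In a search tree, this node is unique and is an ancestor of every other node in the interval.
We conclude:
\begin{equation}
  \text{for every $i$, the node $t(\tau)$ lies on the path from the root to $t(u,P)$.}
  \label{eqn:ancestor}
\end{equation}
The $(e-1)$-dimensional plane $F'=\{z\in F\mid\ip{z}{u}=t(\tau)\}$ meets $U_j(\tau)$.
Thus the tuple $\bar\tau$, obtained by deleting $b_j$ from $\tau$, is a region of the other $k-1$ tessellations that meets $F'\cap\Omega$.

\medskip\noindent\emph{The groups.}
For every pair $(j,F')$ that occurs, fix a partition of such $(k-1)$-tuples as provided by the inductive hypothesis.
We give $\tau$ the index $i\neq j$ of the group that contains $\bar\tau$.
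Two tuples $\tau,\tau'$ are put in the same group if
\begin{itemize}
  \item they have the same $j$, $u$, $t$, and the same $j$-th entry;
  \item $\bar\tau$ and $\bar\tau'$ lie in the same group for $(j,F')$, say of index $i$;
  \item $x(\tau)$ and $x(\tau')$ lie in the same piece of $U_i(\tau)=U_i(\tau')$.
\end{itemize}
Property (a) is immediate.
For (b), fix $i$ and all entries other than the $i$-th.
This determines $U_i$, so there are $O(1)$ choices for $j$, $u$, and the piece.
By \eqref{eqn:ancestor}, there are then $O(\log n)$ choices for $t$.
By induction, there are $O(\log^{k-2}n)$ choices for the group of $\bar\tau$.

For (c), let $\tau,\tau'$ be in one group, with $i$-th entries $b_i,b_i'$, and set $v=b_i-b_i'$.
Since $i\neq j$, the domain of $b_i$ contains $U_j(\tau)$, and hence $x(\tau)$ and $y(\tau)$.
Similarly, the domain of $b_i'$ contains $x(\tau')$ and $y(\tau')$.
By the choice of $j$,
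\[
  \norm{x(\tau)-x(\tau')}\leq\tfrac1{24}\diam U_i\leq\tfrac18\min\{\norm{y(\tau)-x(\tau)},\norm{y(\tau')-x(\tau')}\}.
\]
Lemma~\ref{lem:long} gives $\norm{\pi_Lv}\leq2\norm{\pi_{L'}v}$, with $L'=L\cap u^\perp$ parallel to $F'$.
By induction, $\norm{\pi_{L'}v}\leq2^{k-2}\norm{\pi_Mv}$, in which $M$ is the subspace of the group of $\bar\tau$.
Its dimension is $\max\{(e-1)-(k-1)+1,0\}$, as required.
\end{proof}

Suppose that each $B_i$ has at most $n$ points and spread at most $m$.
Apply the lemma with $F=\R^d$ and a ball that meets every region.
By (c) and \eqref{eqn:packing}, a group has $O(m^{\max\{d-k+1,0\}})$ tuples, and of course at most $n$.
The $k-1$ common entries of a group form a region of the other tessellations.
Since each set has $O(m^d)$ points, we get, for $k\geq2$,
\begin{equation}
  R(B_1,\ldots,B_k)\leq\tO\big(\min\{n,m^{\max\{d-k+1,0\}}\}\big)\cdot\sum_{i=1}^kR(B_1,\ldots,B_{i-1},B_{i+1},\ldots,B_k).
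  \label{eqn:recurrence}
\end{equation}

\subsection{Empty Spheres Save One More Dimension}

For two weighted sets, \eqref{eqn:recurrence} gives the exponent $2d-1$.
We improve it to $2d-2$ for unweighted sets, with no assumption on their relative position or scale.
The first step says that nearest points change slowly on average.

\begin{lemma}[Variation of Nearest Points]
\label{lem:variation}
Let $B\subseteq\R^d$ be finite, and let a cube be divided into $N^d$ congruent cubes.
For each small cube $Q$, let $D_Q$ be the diameter of the set of points in $B$ whose domains meet $Q$.
Then $\sum_QD_Q=O(N^{d-1}\diam B)$.
\end{lemma}
\begin{proof}
Let $\varrho$ be the side length of the small cubes, set $T=2d\varrho$, and let $e_1,\ldots,e_d$ be unit vectors along the sides.
Let $f(x)$ be the maximum score at $x$, which is a convex function.
For the center $z$ of $Q$, define
\[
  \delta_i(z)=f(z+Te_i)-2f(z)+f(z-Te_i),\qquad \delta(z)=\sum\nolimits_i\delta_i(z).
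\]
Choose $c\in B$ with $z\in\dom(c)$.
The function $g(y)=f(y)-f(z)-\ip{c}{y-z}$ is convex and non-negative, and $g(z+Te_i)+g(z-Te_i)=\delta_i(z)$.
Hence $g\leq\delta(z)$ on the convex hull of the points $z\pm Te_i$.
This hull contains every point within distance $\varrho$ of $Q$.
If $x\in Q\cap\dom(b)$ and $u$ is the unit vector along $b-c$, then
$\delta(z)\geq g(x+\varrho u)\geq g(x)+\varrho\norm{b-c}\geq\varrho\norm{b-c}$.
Therefore $D_Q\leq2\delta(z)/\varrho$.

Next write $\delta_i(z)=\varphi(z+Te_i)-\varphi(z)$, with $\varphi(y)=f(y)-f(y-Te_i)$.
The values of $\varphi/T$ lie between the minimum and the maximum of $\ip{b}{e_i}$ over $B$.
Along a row of cubes in direction $e_i$, the sum of the $\delta_i(z)$ telescopes to $2d$ differences of values of $\varphi$, so it is at most $2dT\diam B$.
There are $N^{d-1}$ rows in each direction, which gives the claim.
\end{proof}

\begin{lemma}[Pairs of Domains]
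\label{lem:pairs}
Let $B_1,B_2\subseteq\R^d$ be unweighted sets, each of spread at most $m$.
The number of pairs $(a,b)\in B_1\times B_2$ whose closed domains intersect is $O(m^{2d-2}\log m)$.
\end{lemma}
\begin{proof}
Since $d\leq 2d-2$, we may assume that both sets have at least two points.
Let $\lambda_1,\lambda_2$ be their minimum distances.
For each pair, fix a point $x$ common to the two domains.
By symmetry, it suffices to count the pairs with $r=\norm{x-a}\leq\norm{x-b}$.
Recall that the two domains contain the segments $xa$ and $xb$, respectively.

\medskip\noindent\emph{Case 1:} $\norm{x-b}\leq\lambda_1$.
Then $\norm{a-b}\leq2\lambda_1$, so each $b$ is in $O(1)$ pairs.
This gives $O(m^d)$ pairs.

\medskip\noindent\emph{Case 2:} $\norm{x-b}>\lambda_1$ and $r\leq m\lambda_1$.
Let $\varrho$ be the smallest of $\lambda_1,2\lambda_1,4\lambda_1,\ldots$ that is at least $r$.
There are $O(\log m)$ possible values, and we fix one.
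The points $x$ lie within distance $\varrho$ of $B_1$, so they are covered by a block of $N^d$ cubes of side length $\varrho$, with $N=O(m\lambda_1/\varrho)=O(m)$.
Consider the pairs with $x$ in one such cube, $Q$.

Their points $a$ lie within distance $\varrho$ of $Q$, and there are $O((\varrho/\lambda_1)^{d-1})$ of them.
This follows from the packing bound if $\varrho=\lambda_1$, and otherwise from Lemma~\ref{lem:few}, because $r>\varrho/2$.
Their points $b$ satisfy $\norm{x-b}\geq\varrho/2$.
By Lemma~\ref{lem:few}, and with $D_Q$ defined for $B_2$, the number of these points is
\[
  O\big((1+D_Q/\lambda_2)^{d-1}\big)=O\big(m^{d-2}(1+D_Q/\lambda_2)\big).
\]
Summing over $Q$ with Lemma~\ref{lem:variation}, the number of pairs for this $\varrho$ is at most a constant times
\[
  (\varrho/\lambda_1)^{d-1}\,m^{d-2}\,(N^d+N^{d-1}m)=O\big((N\varrho/\lambda_1)^{d-1}m^{d-1}\big)=O(m^{2d-2}).
\]

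\noindent\emph{Case 3:} $r>m\lambda_1$.
By Lemma~\ref{lem:few} with $X=B_1$, only $O(m^{d-1})$ points $a$ occur.
To count the points $b$, fix $a_0\in B_1$.
We have $\norm{x-a_0}\leq2r$, and therefore $\norm{b-a_0}\leq3\norm{x-b}$.
Consider the points $b$ with $\varrho<\norm{b-a_0}\leq2\varrho$.
By Lemma~\ref{lem:few}, with $X$ the ball of radius $2\varrho$ around $a_0$, there are $O(m^{d-1})$ of them.
At most one point of $B_2$ is closer than $\lambda_2/2$ to $a_0$, and the distances of the others differ by a factor of at most $2m+1$.
Hence $O(\log m)$ values of $\varrho$ suffice, and we get $O(m^{2d-2}\log m)$ pairs.
\end{proof}

\begin{theorem}[Upper Bounds for Overlays]
\label{thm:upper}
Let $B_1,\ldots,B_k\subseteq\R^d$ have at most $n$ points and spread at most $m$ each.
For arbitrary weights, $R(B_1,\ldots,B_k)=\tO(W_k)$.
If $k\geq2$ and the weights are zero, or sufficiently small depending on the points, then $R(B_1,\ldots,B_k)=\tO(V_k)$.
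\end{theorem}
\begin{proof}
For the first claim, start \eqref{eqn:recurrence} from $R(B_i)=O(\min\{n,m^d\})$.
For the second, recall that an infeasible finite system of weak linear inequalities stays infeasible when its constant terms are changed slightly.
Disjoint closed domains thus remain disjoint under small weights.
Lemma~\ref{lem:pairs} and the trivial bound $n^2$ give $R(B_i,B_j)=\tO(\min\{n,m^{d-1}\}^2)=\tO(V_2)$ for $i\neq j$, and we start \eqref{eqn:recurrence} from there.
\end{proof}

\section{Constructing Large Overlays}
\label{sec:4}

We make the $j$-th tessellation look like a stack of slabs across the $j$-th coordinate axis, at a much smaller scale than the previous one.
Erickson's points on a cylinder \cite{Eri03} are a precursor for a single set, and Fukuda and Weibel \cite{FW} obtain all combinations of vertices in a Minkowski sum, without control of the spread.
In this section, $a_j$ and $x_j$ denote coordinates, and $E_j\subseteq\R^d$ is the $(d-j+1)$-dimensional subspace on which the first $j-1$ coordinates vanish.

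\subsection{The Upper Bounds Are Tight}

\begin{lemma}[Stack of Slabs]
\label{lem:stack}
Let $B\subseteq E_j$ be finite, with pairwise different $j$-th coordinates and heights $h(a)=\frac12\varepsilon a_j^2+\mathrm{const}$, for some $\varepsilon>0$.
There is a $\delta>0$ such that, for every $b\in B$, the interior of $\dom(b)$ contains all points $x$ with $x_j=\varepsilon b_j$ and $|x_i|\leq\delta$ for $i>j$.
\end{lemma}
\begin{proof}
At such a point, the score of $b$ minus the score of $a\neq b$ is
$\frac12\varepsilon(b_j-a_j)^2+\sum_{i>j}(b_i-a_i)x_i$.
This is positive for small $\delta$.
\end{proof}

\begin{theorem}[Lower Bounds for Overlays]
\label{thm:lower}
There are $k$ weighted sets in $\R^d$, each with at most $n$ points and spread at most $m$, whose overlay has $\Omega(W_k)$ regions.
They can be chosen so that their union has spread $O(m)$.
For $k\geq2$, there are $k$ unweighted sets, each with at most $n$ points and spread at most $m$, whose overlay has $\Omega(V_k)$ regions.
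\end{theorem}
\begin{proof}
We may assume that $m$ exceeds a constant, and that $k\leq d$, since further sets can be single points.
Choose $B_j\subseteq E_j$ with $\Theta(\min\{n,m^{d-j+1}\})$ points, mutual distances at least $1$, norms at most $m/4$, and pairwise different $j$-th coordinates.
A subset of a slightly perturbed grid will do.
Give $a\in B_j$ the height $\frac12\varepsilon_ja_j^2$.
Here $\varepsilon_1=\frac12$, and each later $\varepsilon_j$ is so small that $\varepsilon_jm$ is less than the numbers $\delta$ that Lemma~\ref{lem:stack} provides for $B_1,\ldots,B_{j-1}$.
For any choice of points $b^j\in B_j$, the \emph{witness}
\begin{equation}
  x=(\varepsilon_1b^1_1,\ \varepsilon_2b^2_2,\ \ldots,\ \varepsilon_kb^k_k,\ 0,\ldots,0)
  \label{eqn:witness}
\end{equation}
lies in the interior of all $k$ domains.
So every tuple is a region, and there are $\Omega(W_k)$ of them.
Translating a set while keeping its heights adds the same linear function to all its scores, so its tessellation does not change.
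Translations of length $O(m)$ thus separate the sets and give the union spread $O(m)$.

\medskip
Without weights, we have to realize the heights as $\frac12\norm{a}^2$.
We choose $B_1$ on the ellipsoid $\norm{a}^2-\varepsilon_1a_1^2=(m/8)^2$, which has room for $\Theta(\min\{n,m^{d-1}\})$ points with the properties above.
On this ellipsoid, $\frac12\norm{a}^2=\frac12\varepsilon_1a_1^2+\mathrm{const}$, as needed.
For $j\geq2$, we first choose $B_j$ and $\varepsilon_j$ as before.
Then we take a large number $T$ and replace $a=(0,a_2,\ldots,a_d)\in B_j$ by
\[
  \tilde a=(\alpha,a_2,\ldots,a_d),\qquad \alpha=\sqrt{T^2+\varepsilon_ja_j^2-\norm{a}^2}.
\]
The unweighted score of $\tilde a$ at $x$ is
\[
  \ip{a}{x}-\tfrac12\varepsilon_ja_j^2+\big(Tx_1-\tfrac12T^2\big)+(\alpha-T)x_1 .
\]
The term in parentheses does not depend on $a$, and $\alpha-T$ goes to $0$ as $T$ grows.
For large $T$, each of the finitely many witnesses \eqref{eqn:witness} therefore stays in the interior of its $k$ domains, and the spread stays below $m$.
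Different values of $T$ for different $j$ keep the sets disjoint.
\end{proof}

\subsection{Perturbed Lattices Have Large Overlays}

The last construction moves the unweighted sets far apart.
Keeping them together costs our construction one dimension for most colors, but the overlay is still large.

\begin{theorem}[Overlay Size for Perturbed Lattice]
\label{thm:lattice}
Fix $0<\eta<\frac14$, and let $N$ be large.
We can move each point of $\mathbb Z^d\cap[-N,N]^d$ by at most $\eta$, and color the points with $d+1$ colors, so that the overlay of the unweighted Voronoi tessellations of the first $d$ colors has $\Omega(N^{\binom d2+1})$ regions.
\end{theorem}
\begin{proof}
For $1\leq j\leq d$, we select the points of color $j$ from the shell $2^j\mu\leq\norm{a}<2^{j+1}\mu$, with $\mu=N/2^{d+1}$.
The shells are disjoint, and all points not selected get color $d+1$.

We treat $j=1,\ldots,d-2$ in this order.
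Choose $0<\varepsilon_j\leq\frac12$ so that $2\varepsilon_jN$ is less than the numbers $\delta$ of the earlier colors.
The norm $\nu(a)=(\norm{a}^2-\varepsilon_ja_j^2)^{1/2}$ lies between $\norm{a}/\sqrt2$ and $\norm{a}$.
The $j$-th shell contains $\Omega(N^{d-j+1})$ lattice points of $E_j$, so $\Omega(\eta N^{d-j})$ of them have $\nu(a)$ in a common interval, $[\varrho,\varrho+\eta/2]$.
Scaling each of them onto the ellipsoid $\nu(a)=\varrho$ moves it by at most $\eta/\sqrt2$.
A further tiny motion within the ellipsoid and within $E_j$ makes the $j$-th coordinates pairwise different.
These points get color $j$.
Their unweighted heights are $\frac12\varepsilon_ja_j^2+\frac12\varrho^2$, so Lemma~\ref{lem:stack} applies and provides the number $\delta$ of this color.

The last two colors lie in the plane $E_{d-1}$, in which we consider the points $c_-=(-\gamma,0)$ and $c_+=(\gamma,0)$.
Here $0<\gamma\leq1$, and $3\gamma$ is less than all numbers $\delta$ so far.
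The $(d-1)$-st shell contains $\Omega(N^2)$ lattice points that are seen from $c_-$ at a polar angle between $30^\circ$ and $60^\circ$.
By the same averaging, $\Omega(\eta N)$ of them can be moved radially, by at most $\eta$, onto one circle centered at $c_-$.
They get color $d-1$.
Color $d$ is constructed in the same way from the $d$-th shell, with center $c_+$ and angles between $120^\circ$ and $150^\circ$.

Now choose one point $b^j$ of each color $j\leq d$.
Within $E_{d-1}$, the open half-line from $c_-$ through $b^{d-1}$ lies in the interior of $\dom(b^{d-1})$, and the one from $c_+$ through $b^d$ lies in the interior of $\dom(b^d)$.
They cross in a point $z$ with $\norm{z}\leq3\gamma$.
The two domains are invariant under changes of the first $d-2$ coordinates.
Hence $(\varepsilon_1b^1_1,\ldots,\varepsilon_{d-2}b^{d-2}_{d-2},z)$ lies in the interior of all $d$ domains.
Every tuple is thus a region, and the exponent of $N$ in their number is $(d-1)+(d-2)+\ldots+2+1+1=\binom d2+1$.
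\end{proof}

The perturbation is essential.
For the lattice itself, the lifted points lie in a lattice in $\R^{s+d}$, and their convex hull has volume $O(N^d)$.
Comparing volumes, as Erickson \cite{Eri05} does for integer points, shows that every coloring then has a mosaic of size $O(N^d)$.

\section{Counting Cells}
\label{sec:5}

A cell of the chromatic Delaunay mosaic may have several vertices of the same color.
We reduce such cells to regions by splitting the color classes at random.

\subsection{Chromatic Delaunay Mosaics}

We use two standard facts.
First, a sufficiently small generic change of the weights refines a weighted Delaunay mosaic to a triangulation, in which each simplex is the exact set of minimizers of the power distance from some point \cite[Chapter~2]{DRS}.
Second, by the Dehn--Sommerville relations \cite{Kle}, each face number of a triangulated $p$-sphere is a linear combination, with coefficients depending only on $p$, of the numbers of faces with at most $\lceil p/2\rceil$ vertices.

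\begin{theorem}[Size of Chromatic Delaunay Mosaic]
\label{thm:mosaic}
Let $s\geq1$ and $K=\lceil(d+s)/2\rceil$.
Consider colorings $\chi$ of finite sets in $\R^d$ with $s+1$ colors, in which every class has at most $n$ points and spread at most $m$.
The maximum size of $\Del(\chi)$ is $\Omega(V_{s+1})$ and $\tO(V_K)$.
With weights, it is $\Omega(W_{s+1})$ and $\tO(W_K)$.
In particular, for $s\geq d-2$, it is $\tT(V_{s+1})$ without weights and $\tT(W_{s+1})$ with weights.
\end{theorem}
\begin{proof}
Let $x$ lie in a region of the overlay of some of the color classes, and let $p_j$ be the minimum power distance of $x$ from class $j$.
Since the $u_j$ are affinely independent, we can choose $y\in\R^s$ so that $\norm{y-u_j}^2+p_j$ is the same for these colors and larger for all others.
The lifted points of the tuple are then the exact set of minimizers for $(y,x)$, so they span a cell.
Different regions give different cells, and the lower bounds follow from Theorem~\ref{thm:lower}.

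\medskip
For the upper bounds, perturb the weights to get a triangulation that refines $\Del(\chi)$, and thus has at least as many cells.
In the unweighted case, take the new weights small enough for Theorem~\ref{thm:upper} to apply to all choices of subsets of the classes.
Coning off the boundary gives a sphere of dimension at most $d+s$.
By the second fact above, it suffices to count the simplices of the triangulation that have $k\leq K$ vertices.

Order the vertices of each such simplex, and fix the sequence $c_1,\ldots,c_k$ of their colors, for which there are $O(1)$ choices.
Give each point an independent uniform label from $\{1,\ldots,k\}$, and let $B_i$ be the set of points with color $c_i$ and label $i$.
With probability $k^{-k}$, the $i$-th vertex of a given simplex belongs to $B_i$ for every $i$.
Suppose this happens, and let $(y,x)$ be a point for which the vertices are the exact set of minimizers.
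Among the points of color $c_i$, the power distance from $x$ is minimized only by vertices of the simplex, and only the $i$-th vertex has label $i$.
So the vertices form a region of the overlay of $B_1,\ldots,B_k$.

The number of simplices with this color sequence is therefore at most $k^k$ times the expectation of $R(B_1,\ldots,B_k)$.
By Theorem~\ref{thm:upper}, this is $\tO(W_K)$, and in the unweighted case $\tO(V_K)$.
The case $k=1$ is covered because $\min\{n,m^d\}\leq V_2$.
Finally, $s\geq d-2$ implies $\min\{K,d\}=\min\{s+1,d\}$, so the upper and lower bounds in \eqref{eqn:VW} have the same factors.
\end{proof}

\begin{theorem}[Mosaic Size for Dense Set]
\label{thm:dense}
Let $s\geq d-1$.
Over all dense sets of $\Theta(n)$ points in $\R^d$ and all their colorings with $s+1$ colors, the maximum size of the chromatic Delaunay mosaic is
\[
  \Omega\big(n^{\frac{d-1}{2}+\frac1d}\big)\quad\text{and}\quad\tO\big(n^{\frac{d+1}{2}-\frac1d}\big).
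\]
With weights, it is $\tT(n^{\frac{d+1}{2}})$.
\end{theorem}
\begin{proof}
Every color class has spread $O(n^{1/d})$, so Theorem~\ref{thm:mosaic} gives the upper bounds.
The weighted lower bound follows from Theorem~\ref{thm:lower} with $k=d$, and the unweighted one for $s\geq d$ from Theorem~\ref{thm:lattice}.
For $s=d-1$, delete the points of color $d+1$ in that construction.
To restore density, add a grid of $\Theta(N^d)$ points of color $1$ at distance between $10dN$ and $O(N)$ from the origin.
The new points are too far away to be nearest to any of the witnesses.
\end{proof}

\subsection{Minkowski Sums}

The weighted bounds translate into an asymptotic upper bound theorem for Minkowski sums of polytopes with separated vertices.

\begin{theorem}[Vertices of Minkowski Sum]
\label{thm:minkowski}
Consider $k$ convex polytopes in $\R^{d+1}$, each with at most $n$ vertices, which form a set of spread at most $m$.
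The maximum number of vertices of their Minkowski sum is $\tT(W_k)$.
\end{theorem}
\begin{proof}
The open normal cone of each vertex of the sum meets a facet of the cube $[-1,1]^{d+1}$.
Fix a facet, say the one with last coordinate $1$, and keep only the vertices of the summands whose normal cones meet it.
Let $(v',v'')\in\R^d\times\R$ be the difference of two kept vertices of one summand.
Its scalar product is non-negative with one point of the facet and non-positive with another, so $|v''|\leq\sqrt d\,\norm{v'}$.
The kept vertices of each summand thus project injectively to a set of spread $O(m)$ in $\R^d$.
Taking the negated last coordinates as heights, the vertices of the sum that belong to this facet give different regions of the overlay, and Theorem~\ref{thm:upper} applies.

For the lower bound, take the weighted sets in the proof of Theorem~\ref{thm:lower}, and lift $a$ to $(a,\theta h(a))$, with $\theta>0$ so small that the spreads stay below $m$.
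A witness $x$ gives the direction $(\theta x,-1)$, in which the sum has a unique extreme point, and different witnesses give different vertices.
\end{proof}

\section{Discussion}
\label{sec:6}

When each color class has bounded spread, the number of regions in the overlay is now known up to logarithmic factors, for every dimension and every number of colors.
So is the size of the chromatic Delaunay mosaic for at least $\max\{2,d-1\}$ colors.
With fewer colors, the two bounds of Theorem~\ref{thm:mosaic} do not match, because the slicing lemma does not exploit that vertices of the same color are equidistant from the center of an empty sphere.
We close with three questions.
\begin{itemize}
  \item If the entire unweighted set has spread $m$ and there are at least $d$ colors, the exponent of $m$ lies between $\binom d2+1$ and $\binom{d+1}2-1$.
  These agree only for $d=2$.
  Is the lower bound the truth?
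  \item Are the logarithmic factors necessary?
  They come from the search trees in Lemma~\ref{lem:slicing} and from the dyadic classes in Lemma~\ref{lem:pairs}.
  \item The sets in Theorem~\ref{thm:lattice} have linear expected size under a random coloring \cite{BCDES}, away from the boundary, but polynomially larger size under the worst one.
  How many points must be recolored at random to bring the size close to linear?
\end{itemize}

\end{document}
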